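\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[equation]{}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{aux}[equation]{Auxiliary result}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fro}{\mathfrak o}
\newcommand{\frU}{{\mathfrak U}}
\newcommand{\frV}{{\mathfrak V}}
\newcommand{\frW}{{\mathfrak W}}
\newcommand{\frX}{{\mathfrak X}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\sA}{\mathscr A}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
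\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\hsD}{\widehat{\mathscr D}}
\newcommand{\hD}{\widehat D}
\newcommand{\ov}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Acyclic lattices and blow-ups]{Acyclic lattices for arithmetic
differential operators on formal blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\frX'\to\frX$ be a morphism between admissible blow-ups of a smooth
$p$-adic formal scheme. Huyghe, Schmidt and Strauch showed that it identifies
the coherent modules over their sheaves $\sD^\dagger_{\frX',k}$ and
$\sD^\dagger_{\frX,k}$. In the first part we give a short proof of this
invariance theorem, for the same range of $k$. The point is that a lattice
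loses its higher cohomology when it is multiplied by a high power of the
blown-up ideal. No rigid geometry or derived categories are needed. In the
second part we deduce Theorems A and B for coadmissible modules, on the
blow-ups and on the Zariski-Riemann space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete discrete valuation ring $\fro$ with residue characteristic
$p>0$ and fraction field $L$ of characteristic zero, and choose a uniformizer
$\varpi$. Let $\frX$ be an admissible blow-up of a smooth formal
$\fro$-scheme $\frX_0$, and let $k_\frX$ be the least $k$ such that $\frX$ is
the blow-up of an ideal containing $\varpi^k$. For $k\ge k_\frX$, C.~Huyghe,
T.~Schmidt and M.~Strauch construct in \cite{HSS} sheaves of rings
$\hsD^{(k,m)}_\frX$ and $\sD^\dagger_{\frX,k}$, which for $k=0$ are those of
Berthelot \cite{Be}. Their central result is the \emph{invariance theorem}: if
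$\pi:\frX'\to\frX$ is a morphism of admissible blow-ups of $\frX_0$ and
$k\ge\max\{k_\frX,k_{\frX'}\}$, then
$\pi_*\sD^\dagger_{\frX',k}=\sD^\dagger_{\frX,k}$, coherent modules have no
higher direct images, and
\[
\pi_*:\ \mathrm{Coh}(\sD^\dagger_{\frX',k})\longrightarrow
\mathrm{Coh}(\sD^\dagger_{\frX,k})
\]
is an equivalence. The same is true for $\hsD^{(k,m)}_\Q$. This theorem and
its twisted form are used to localize locally analytic representations on
formal models of flag varieties \cite{HPSS,SA}.

\vskip8pt

In this paper we give a simpler proof of the full statement, cf.\
\ref{invariance}. We use the definitions of \cite{HSS} but none of its
results.

\vskip8pt

Let us describe the argument. Suppose that $\frX'$ is the blow-up of
$\cJ\ni\varpi^k$, and let $\sL$ be a lattice in a coherent
$\hsD^{(k,m)}_{\frX',\Q}$-module $\sM$. We combine two observations. First,
the Serre twist
\[
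\sL(n)=\cJ^n\sL
\]
is another lattice in the \emph{same} module $\sM$. Secondly, locally over
$\frX$, the reduction $\sL/\varpi\sL$ is an ordinary coherent sheaf on a
projective scheme over a noetherian ring, because the operators modulo
$\varpi$ are finite over a commutative polynomial ring. Serre's theorem and
Nakayama's lemma then show that $\cJ^n\sL$ is acyclic and globally generated
for large $n$, cf.\ \ref{key}. This gives vanishing and generation together,
for every coherent module, and the invariance theorem follows formally.

\vskip8pt

The proof in \cite[2.2.26--2.3.8]{HSS} obtains these two properties
separately. For the vanishing it passes to the rigid generic fibre, uses
Tate's acyclicity theorem and properness to bound the torsion of
$R^q\pi_*(\cO/\varpi^i)$ uniformly in $i$, computes $R\pi_*\hsD_\Q$ in a
derived category of projective systems, and reaches general modules by
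descending induction. Generation requires another descending induction. All
of these steps disappear here. We also shorten the construction of the ring
structure, by using the Taylor homomorphism, cf.\ \ref{taylor}.

\vskip8pt

We then deduce Theorems A and B for $\sD^\dagger_{\frX,k}$, for the projective
limit $\sD_{\frX,\infty}$, and for the sheaf $\sD_{\lan\frX_0\ran}$ on the
Zariski-Riemann space, cf.\ \ref{AB}, \ref{ABinfty} and \ref{ABzr}. They hold
over the preimage of any affine open subset of a blow-up. In the arXiv version
of \cite{HSS}, Theorem B for coadmissible modules (3.1.15 and 3.2.6\,(ii)) is
printed without an affineness hypothesis. The example in \ref{example} shows
that the hypothesis cannot be omitted.

\vskip8pt

Several ingredients are due to others. Lifting sections of Serre twists from
the special fibre goes back to \cite[5.2]{EGA} and, for arithmetic
$\sD$-modules, to \cite{Hu}. Its use in \cite[2.2.29]{HSS} is the closest
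antecedent of \ref{key}. That paper also observes that the operators preserve
$\cJ^n$ and that $\cO(1)_\Q$ is trivial. In the smooth case the polynomial
subring is found in \cite[2.2.6]{Be}, see also \cite[sec.~3]{GLQ}. Subsection
\ref{first} follows Berthelot's methods. For flatness we combine
\cite[3.5.3]{Be} with the filtration argument of M.~Emerton
\cite[5.3.10]{Em}, which A.~Bode \cite{Bo} has applied to differential
operators. On rigid spaces, K.~Ardakov and S.~Wadsley \cite{AW} obtain
Theorems A and B through analogues of the theorems of Tate and Kiehl.

\vskip8pt

{\it Notations and Conventions.} The formal scheme $\frX_0$ is smooth and
separated over $\fro$. An admissible blow-up is the formal blow-up of a
coherent ideal containing a power of $\varpi$; it is flat over $\fro$. Modules
are left modules, noetherian means left noetherian, and a ring map is flat if
extension of scalars is exact on left modules. Torsion and completion refer to
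$\varpi$. We write $\sF_\Q=\sF\otimes\Q$ and $\ov\sF=\sF/\varpi\sF$. A sheaf
is \emph{acyclic} if it has no higher cohomology. Quasi-compact open subsets
of a blow-up are noetherian spaces, so their cohomology commutes with filtered
inductive limits, and in particular with $\otimes\,\Q$.

\section{Differential operators with congruence level}

Throughout this section $\pr:\frX\to\frX_0$ is an admissible blow-up,
$k\ge k_\frX$ and $m\ge0$.

\subsection{The construction}

\begin{para}\label{constant}{\it Operators over a chart.}
A \emph{chart} is an affine open $\Spf A\subset\frX_0$ with \'etale
coordinates $x_1,\dots,x_M$ and dual derivations
$\partial_1,\dots,\partial_M$. An affine open subset of $\frX$ is \emph{small}
if it lies over a chart. Put $\delta_l=\varpi^k\partial_l$ and, for
$\nu\in\N^M$,
\[
\delta^{[\nu]}=\frac{\delta^\nu}{\nu!},\qquad
c_\nu=\prod_l\lfloor\nu_l/p^m\rfloor!\,,\qquad
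\delta^{\lan\nu\ran}=c_\nu\,\delta^{[\nu]} .
\]
Let $R=R^{(k,m)}\subset L[\partial_1,\dots,\partial_M]$ be the $\fro$-span of
the $\delta^{\lan\nu\ran}$. If $\sD^{(m)}_{\frX_0,d}$ denotes Berthelot's
operators of level $m$ and order $\le d$, one sets
$\sD^{(k,m)}_\frX=\pr^*\big(\sum_d\varpi^{kd}\sD^{(m)}_{\frX_0,d}\big)$. Over
a chart this is $\cO_\frX\otimes_\fro R$.

By Legendre's formula, $\delta_l^{\lan n\ran}$ is a unit multiple of
$p^{-w(n)}\delta_l^n$, where $w(n)=\sum_{i=1}^m\lfloor n/p^i\rfloor\le n$. We
have $w(a)+w(b)\le w(a+b)$, with equality if $p^m$ divides $a$. Hence $R$ is a
graded ring, and it is free of finite rank over the polynomial ring
\[
\fro[z]=\fro[z_1,\dots,z_M],\qquad z_l=\delta_l^{\lan p^{m+1}\ran}.
\]
A basis consists of the $\delta^{\lan\nu\ran}$ with all $\nu_l<p^{m+1}$.
Moreover $R^{(k',m')}\subset R^{(k,m)}$ for $k'\ge k$ and $m'\le m$.
\end{para}

\begin{lemma}\label{taylor}
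Over a chart, the $\partial_l$ extend uniquely to continuous derivations of
$\cO_{\frX,\Q}$, and every $\delta^{[\nu]}$ preserves $\cO_\frX$.
\end{lemma}

\begin{proof}
Let $\frX$ be given over the chart by the ideal $I\subset A$, with
$\varpi^k\in I$. The opens $\Spf\widehat C$ with $C=A[I/t][1/h]$, $t\in I$,
$h\in A[I/t]$, form a basis. Since $t$ divides $\varpi^k$ in $C$, the ring
$C_\Q$ is a localization of $A$. So the $\partial_l$ extend uniquely to it,
and we have the Taylor homomorphism of rings
\[
\tau:C_\Q\to C_\Q[[T_1,\dots,T_M]],\qquad
\tau(f)=\sum_\nu\delta^{[\nu]}(f)\,T^\nu .
\]
The operators $\partial^\nu/\nu!$ preserve $A$, so
$\tau(a)\in a+\varpi^kA[[T]]$ for $a\in A$. Thus $\tau(a)/t\in C[[T]]$ for
$a\in I$. The series $\tau(t)/t$ has constant term $1$, hence is a unit of
$C[[T]]$, and therefore $\tau(a/t)\in C[[T]]$. Now $\tau(h)$ lies in $C[[T]]$
and has the invertible constant term $h$, so $\tau(C)\subset C[[T]]$. This
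says that the $\delta^{[\nu]}$ preserve $C$. They extend to $\widehat C$ by
continuity, and the extensions glue by uniqueness.
\end{proof}

\begin{para}{\it The sheaves of rings.}
Over a chart, $\sD^{(k,m)}_\frX$ acts on $\cO_{\frX,\Q}$. Testing on monomials
in the $x_l$ shows that the action is faithful. For $b\in\cO_\frX$ the Leibniz
rule reads
\begin{equation}\label{leibniz}
[\delta^{\lan\nu\ran},b]=\sum_{0\ne\mu\le\nu}\frac{c_\nu}{c_{\nu-\mu}}\,
\delta^{[\mu]}(b)\,\delta^{\lan\nu-\mu\ran},
\end{equation}
and the quotients $c_\nu/c_{\nu-\mu}$ are integers. By \ref{taylor},
$\sD^{(k,m)}_\frX$ is therefore a sheaf of rings under composition. As in
\cite{HSS} we put
\[
\hsD^{(k,m)}_\frX=\varprojlim_i\sD^{(k,m)}_\frX/\varpi^i,\qquad
\sD^\dagger_{\frX,k}=\varinjlim_m\hsD^{(k,m)}_{\frX,\Q}.
\]
We drop the superscript when $(k,m)$ is fixed. For a quasi-compact open $\frW$
over a chart, sections commute with direct sums, and $\cO_\frX$ is torsion
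free. Hence
\begin{equation}\label{series}
\hsD_\frX(\frW)=\Big\{\sum_\nu b_\nu\delta^{\lan\nu\ran}\ \Big|\
b_\nu\in\cO_\frX(\frW),\ b_\nu\to0\ \ \varpi\text{-adically}\Big\}.
\end{equation}
In particular $\hsD_\frX/\varpi^i=\sD_\frX/\varpi^i$, and this sheaf is
quasi-coherent.
\end{para}

\begin{lemma}\label{commute}\hskip0pt
\begin{enumerate}
\item If an ideal $\cJ\subset\cO_{\frX_0}$ contains $\varpi^k$, then
$\cJ\hsD_\frX=\hsD_\frX\cJ$.
\item Over a chart, $\ov\sD_\frX$ contains the commutative polynomial ring
$\ov\cO_\frX[z]$ and is a free module of finite rank over it.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in\cO_{\frX_0}$ the right side of \eqref{leibniz} is divisible by
$\varpi^k$. So $b$ is central modulo $\varpi^k$, which gives (i). If
$\delta^{\lan\nu\ran}=z_l$, then $c_\nu=p!$, while $c_{\nu-\mu}$ is prime to
$p$ for $\mu\ne0$. So $z_l$ commutes with $\cO_\frX$ modulo $p$, and (ii)
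follows from \ref{constant}.
\end{proof}

\subsection{First properties}\label{first}

Like \cite{HSS}, we rely on the following general facts about completions and
affine formal schemes.

\begin{aux}\label{berthelot}(\cite[3.2.2--3.2.3 and 3.3]{Be})
\begin{enumerate}
\item A complete $\fro$-algebra $D$ is noetherian if $D/\varpi D$ is, and its
finitely generated modules are then complete. The completion of a noetherian
$\fro$-algebra is flat over it.
\item Let $\cO_\frX\to\sA$ be a morphism of sheaves of $\fro$-algebras. Assume
that $\sA=\varprojlim\sA/\varpi^i$, that each $\sA/\varpi^i$ is
quasi-coherent, and that $\sA(\frU)$ is noetherian for all affine opens
$\frU$. Then $\sA$ is coherent. A coherent $\sA$-module $\sL$ on an affine
open $\frU$ is acyclic, and $\sL(\frU)$ is a finitely generated
$\sA(\frU)$-module which generates $\sL$.
\end{enumerate}
\end{aux}

\begin{prop}\label{noetherian}
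For an affine open $\frU\subset\frX$, the ring $\hsD_\frX(\frU)$ is the
completion of $\sD_\frX(\frU)$ and is noetherian. Hence
\ref{berthelot}\,(ii) applies to $\hsD_\frX$, and $\hsD_\frX$ and
$\hsD_{\frX,\Q}$ are coherent.
\end{prop}

\begin{proof}
The sheaf $\sD_\frX$ is a torsion free union of coherent $\cO_\frX$-modules,
so $H^1(\frU,\sD_\frX)=0$ and
$\sD_\frX(\frU)/\varpi^i=(\sD_\frX/\varpi^i)(\frU)$. It remains to see that
$\ov\sD_\frX(\frU)$ is noetherian. For small $\frU$ this follows from
\ref{commute}\,(ii). In general, a left ideal $N$ defines a quasi-coherent
sheaf whose sections over a small $\frV\subset\frU$ form the left ideal
$\ov\cO_\frX(\frV)N=\ov\sD_\frX(\frV)N$. An ascending chain of left ideals
thus stabilizes on a finite small covering, hence on $\frU$.
\end{proof}

A \emph{lattice} in a coherent $\hsD_{\frX,\Q}$-module $\sM$ is a coherent
$\hsD_\frX$-submodule $\sL$ with $\sL_\Q=\sM$. The next lemma is contained in
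\cite[3.4.5]{Be}. We include the argument.

\begin{lemma}\label{lattice}
On a quasi-compact open subset of $\frX$, every coherent
$\hsD_{\frX,\Q}$-module has a lattice.
\end{lemma}

\begin{proof}
Locally, clear denominators in a presentation and divide the resulting
cokernel by its torsion. The torsion is coherent, since the kernels of the
$\varpi^i$ stabilize by \ref{noetherian}.

Now let $\sL_1,\sL_2$ be lattices over quasi-compact opens $\frW_1,\frW_2$,
and let $j:\frW_1\cap\frW_2\to\frW_2$ be the inclusion. After rescaling,
$\varpi^c\sL_2\subset\sL_1\subset\sL_2$ on the intersection. The kernel of
$\sL_2/\varpi^c\to j_*(\sL_2/\sL_1)$ is a quasi-coherent
$\hsD_\frX$-submodule, hence locally finitely generated by \ref{noetherian}.
Its preimage in $\sL_2$ is a lattice which glues with $\sL_1$.
\end{proof}

The remaining two statements serve only to pass to the limit in $m$ or $k$.

\begin{prop}\label{flat}
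For $k'\ge k$ and $m'\le m$, the morphism
$\hsD^{(k',m')}_{\frX,\Q}\to\hsD^{(k,m)}_{\frX,\Q}$ is flat.
\end{prop}

\begin{proof}
It suffices to treat sections over a small open $\Spf B$. Put
$R'=R^{(k',m')}$ and $D'=B\otimes R'\subset D=B\otimes R$, so that
$D'_\Q=D_\Q$. Consider $E=\hD'+D\subset\hD'_\Q$.

Let $R_d\subset R$ consist of the operators of order $\le d$, and choose $c$
with $\varpi^cR_d\subset R'$. From $\hD'=D'+\varpi^c\hD'$ we get
\[
E_d:=\hD'R_d=\hD'+D'R_d,\qquad E=\bigcup_dE_d .
\]
For $d\ge1$, \eqref{leibniz} and the commutativity of $R$ give
$[R_d,D']\subset D'R_{d-1}$, while $[R_d,\varpi^c\hD']\subset\hD'$. Thus
$[R_d,\hD']\subset E_{d-1}$. So $E$ is a filtered ring, and $\gr E$ is a
quotient of the ring $\hD'\otimes_\fro R$. As $R$ is a finitely generated
commutative $\fro$-algebra, $\gr E$ and $E$ are noetherian.

Finally $E=D+\varpi^iE$ and $E\cap D_\Q=D$, so $E/\varpi^iE=D/\varpi^iD$ for
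all $i$. Hence $\hD$ is the completion of $E$, and $\hD_\Q$ is flat over
$E_\Q=\hD'_\Q$.
\end{proof}

\begin{cor}\label{dagger}
The sheaf $\sD^\dagger_{\frX,k}$ is coherent. On a quasi-compact open, a
coherent module over it has the form
$\varinjlim_{m\ge m_0}\hsD^{(k,m)}_{\frX,\Q}\otimes\sN$ for some $m_0$ and
some coherent $\hsD^{(k,m_0)}_{\frX,\Q}$-module $\sN$.
\end{cor}

\begin{proof}
We argue as in \cite[3.6.1--3.6.2]{Be}. Over a quasi-compact open, a matrix
with entries in $\sD^\dagger_{\frX,k}$ comes from a finite level. There its
kernel is coherent, and by \ref{flat} the kernel commutes with extension of
scalars. This proves coherence. A coherent module is described by finitely
many presentation matrices, gluing isomorphisms and cocycle identities. All of
these descend to a common level $m_0$.
\end{proof}

\subsection{The invariance theorem}

Let $\pi:\frX'\to\frX$ be a morphism over $\frX_0$ from a second admissible
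blow-up, and let $k\ge\max\{k_\frX,k_{\frX'}\}$. Choose an ideal
$\cJ\subset\cO_{\frX_0}$ which contains $\varpi^k$ and has blow-up $\frX'$. By
the universal property, $\pi$ is the blow-up of $\cJ\cO_\frX$. By the
uniqueness in \ref{taylor}, pulling back coefficients is a morphism of rings
$\pi^{-1}\hsD_\frX\to\hsD_{\frX'}$. We use Serre's theorem in its commutative
form.

\begin{aux}\label{serre}(\cite[2.2.1, 2.3.1]{EGA})
Let $S$ be a commutative graded ring, generated over the noetherian ring $S_0$
by finitely many elements of degree one. Let $\sF$ be a coherent sheaf on
$Y=\Proj S$. For all large $n$, the sheaf $\sF(n)$ is acyclic and generated by
its global sections, and $S_n\to\Gamma(Y,\cO_Y(n))$ is bijective.
\end{aux}

\begin{prop}\label{key}
Let $\frV\subset\frX$ be small and $\frW=\pi^{-1}(\frV)$.
\begin{enumerate}
\item Let $\sL$ be a lattice in a coherent $\hsD_{\frX',\Q}$-module on $\frW$.
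For all large $n$, the sheaf $\cJ^n\sL$ is an acyclic lattice, generated by
finitely many global sections.
\item The map $\hsD_{\frX,\Q}(\frV)\to\hsD_{\frX',\Q}(\frW)$ is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\frV=\Spf B$, and let $J\subset B$ be the ideal generated by $\cJ$. The
special fibre of $\frW$ is $W=\Proj S$ with $S=\bigoplus_nJ^n/\varpi J^n$. The
sheaf $\cO_W(n)$ is the reduction of the invertible ideal $J^n\cO_\frW$.

\vskip5pt

(i) By \ref{commute}\,(i), $\sL_n=\cJ^n\sL$ is a locally finitely generated
submodule of $\sL$. It contains $\varpi^{kn}\sL$, so it is a lattice. A local
generator of $J^n\cO_\frW$ divides $\varpi^{kn}$ and so acts injectively on
$\sL$. Hence $\sL_n\simeq J^n\cO_\frW\otimes_{\cO_\frW}\sL$, and
\[
\ov{\sL_n}\simeq\ov\sL(n)\quad\text{as $\cO_W$-modules.}
\]
By \ref{commute}\,(ii), $\ov\sL$ is locally finitely presented over
$\cO_W[z]$. It is therefore the direct image of a coherent sheaf under the
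affine morphism $\Proj S[z]\to W$, where $\deg z_l=0$. Apply \ref{serre} to
that sheaf. For large $n$ we find that $\ov{\sL_n}$ is acyclic, and that it is
generated over $\cO_W$ by its global sections (which are stable under the
$z_l$).

Let $(\frW_i)$ be a finite affine covering of $\frW$, and let $C^\bullet$ be
the \v Cech complex of $\sL_n$. By \ref{berthelot}, it computes the cohomology
of $\sL_n$, its terms are complete and torsion free, and $C^\bullet/\varpi$ is
the \v Cech complex of $\ov{\sL_n}$. A cocycle $u_0$ of positive degree can
thus be written as $u_0=dv_0+\varpi u_1$, and $u_1$ is again a cocycle.
Iterating gives $u_0=d(\sum_j\varpi^jv_j)$. So $\sL_n$ is acyclic.

In particular $\sL_n(\frW)\to\ov{\sL_n}(\frW)$ is surjective, and
$\sL_n(\frW)$ generates each $\sL_n(\frW_i)/\varpi$. By Nakayama's lemma,
finitely many global sections generate all the $\sL_n(\frW_i)$, and hence
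$\sL_n$.

\vskip5pt

(ii) Put $G=\Gamma(\frW,J^n\cO_\frW)$. For large $n$ the composite
\[
J^n/\varpi J^n\longrightarrow G/\varpi G\hookrightarrow\Gamma(W,\cO_W(n))
\]
is bijective by \ref{serre}, and hence so is the first map. Since $J^n$ is
complete and $G$ is separated and torsion free, $J^n\to G$ is bijective. As
$\varpi^{kn}\in J^n$, it follows that $B$ embeds in $\cO_{\frX'}(\frW)$ and
contains $\varpi^{kn}\cO_{\frX'}(\frW)$. Now \eqref{series} gives
\[
\varpi^{kn}\hsD_{\frX'}(\frW)\subset\hsD_\frX(\frV)\subset\hsD_{\frX'}(\frW).
\qedhere
\]
\end{proof}

Let $\sE_\frX$ stand for either $\hsD^{(k,m)}_{\frX,\Q}$ or
$\sD^\dagger_{\frX,k}$, with the same choice on $\frX'$. For an
$\sE_\frX$-module $\sN$ put
$\pi^!\sN=\sE_{\frX'}\otimes_{\pi^{-1}\sE_\frX}\pi^{-1}\sN$. The functor
$\pi^!$ is right exact and left adjoint to $\pi_*$.

\begin{thm}\label{invariance}{\rm (Invariance theorem)}
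Let $k\ge\max\{k_\frX,k_{\frX'}\}$.
\begin{enumerate}
\item One has $\pi_*\sE_{\frX'}=\sE_\frX$, and $R^q\pi_*\sM=0$ for all $q>0$
and all coherent $\sE_{\frX'}$-modules $\sM$.
\item The functors $\pi_*$ and $\pi^!$ are exact quasi-inverse equivalences
between coherent $\sE_{\frX'}$-modules and coherent $\sE_\frX$-modules.
\end{enumerate}
Both statements also hold for $\pi^{-1}(\frU)\to\frU$, where $\frU\subset\frX$
is any open subset.
\end{thm}

\begin{proof}
Let $\frV\subset\frX$ be small and $\frW=\pi^{-1}(\frV)$. Then
$\sE_\frX(\frV)=\sE_{\frX'}(\frW)$, and every coherent module on $\frW$ is
acyclic and generated by finitely many global sections. At finite level this
is \ref{lattice} and \ref{key}. For $\sD^\dagger$ it follows by taking the
inductive limit in \ref{dagger}. The small opens form a basis, so (i) holds,
and $\pi_*$ is exact on coherent modules.

Let $\sM$ be coherent. Applying generation to $\sM$ and then to a module of
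relations, we obtain a presentation
$\sE_{\frX'}^a\to\sE_{\frX'}^b\to\sM\to0$ on $\frW$. Its direct image is a
presentation of $\pi_*\sM$ on $\frV$ by the same matrix. Thus $\pi_*\sM$ is
coherent and $\pi^!\pi_*\sM\to\sM$ is bijective. In the same way, a local
presentation of a coherent $\sE_\frX$-module $\sN$ shows that $\pi^!\sN$ is
coherent and that $\sN\to\pi_*\pi^!\sN$ is bijective. An equivalence of
abelian categories is exact, which proves (ii). The whole argument is local on
$\frX$.
\end{proof}

\begin{cor}\label{AB}{\rm (Theorems A and B for fixed $k$)}
Let $\frU\subset\frX$ be an affine open, $\frW=\pi^{-1}(\frU)$ and
$E=\sE_\frX(\frU)=\sE_{\frX'}(\frW)$. Coherent $\sE_{\frX'}$-modules on $\frW$
are acyclic, and $\Gamma(\frW,-)$ is an equivalence from them to finitely
presented $E$-modules. The ring $E$ is coherent.
\end{cor}

\begin{proof}
By \ref{invariance} we may assume $\pi=\mathrm{id}$. A coherent module on
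$\frU$ is acyclic and generated by finitely many global sections, by
\ref{berthelot}, \ref{lattice} and \ref{dagger}. So it has a global finite
presentation, and $\Gamma(\frU,-)$ is exact. As before, presentations show
that $\sE_\frX\otimes_E-$ is a quasi-inverse. The kernel of a map $E^a\to E$
is the module of sections of a coherent sheaf, so it is finitely generated.
\end{proof}

The cases $\pi=\mathrm{id}$ and $\frU=\frX=\frX_0$ are the local and the
global theorem of \cite{HSS}.

\section{Coadmissible modules on the blow-ups and on their limit}

\subsection{Coadmissible modules on a blow-up}

\begin{para}{\it The sheaf $\sD_{\frX,\infty}$.}
Write $\sD_k=\hsD^{(k,0)}_{\frX,\Q}$, and let $p\fro=\varpi^e\fro$. Since
$w(n)\le n$ in \ref{constant}, we have $R^{(k+e,m)}\subset R^{(k,0)}$ for all
$m$. This gives inclusions
$\sD^\dagger_{\frX,k+e}\subset\sD_k\subset\sD^\dagger_{\frX,k}$, so that
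\[
\sD_{\frX,\infty}:=\varprojlim_k\sD^\dagger_{\frX,k}=\varprojlim_k\sD_k .
\]
\end{para}

\begin{dfn}
A \emph{coherent system} on an open $\frU\subset\frX$ is a projective system
of coherent $\sD_k$-modules $\sM_k$, $k\ge k_\frX$, whose transition maps
induce isomorphisms $\sD_k\otimes_{\sD_{k+1}}\sM_{k+1}\simeq\sM_k$. A
$\sD_{\frX,\infty}$-module on $\frU$ is \emph{coadmissible} if it is
isomorphic to the limit of a coherent system. These modules form a full
subcategory $\cC_\frU$.
\end{dfn}

A coherent system is determined by its terms for large $k$, so we may discard
finitely many indices.

\begin{aux}\label{ST}(\cite[sec.~3, Theorem and Cor.~3.1]{ST})
Let $D_\infty=\varprojlim D_k$ be a Fr\'echet-Stein algebra. This means that
the $D_k$ are noetherian Banach algebras, the transition maps are continuous
and flat, and $D_\infty$ has dense image in each $D_k$. Let $(M_k)$ be a
system of finitely generated $D_k$-modules with
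$D_k\otimes_{D_{k+1}}M_{k+1}\simeq M_k$, and put $M=\varprojlim M_k$. Then
$D_k\otimes_{D_\infty}M\simeq M_k$ and $\varprojlim^{(1)}M_k=0$. Such modules
$M$ are called coadmissible, and their category is equivalent to that of the
systems $(M_k)$.
\end{aux}

\begin{prop}\label{systems}
Let $\frU\subset\frX$ be open.
\begin{enumerate}
\item If $\frU$ is affine, then
$\sD_{\frX,\infty}(\frU)=\varprojlim\sD_k(\frU)$ is a Fr\'echet-Stein algebra,
and $\Gamma(\frU,-)$ identifies coherent systems with the systems in \ref{ST}.
\item The functor $\varprojlim$ from coherent systems on $\frU$ to
$\sD_{\frX,\infty}$-modules is exact and fully faithful. In particular
$\cC_\frU$ is abelian.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \ref{noetherian}, $D_k=\sD_k(\frU)$ is a noetherian Banach algebra. It
contains the dense subring $\sD^{(k,0)}_\frX(\frU)_\Q$, which does not depend
on $k$. The equivalences $\sD_k\otimes_{D_k}-$ of \ref{AB} carry the functor
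$D_k\otimes_{D_{k+1}}-$ to $\sD_k\otimes_{\sD_{k+1}}-$, which is exact by
\ref{flat}. Both assertions follow.

(ii) Let $\sM=\varprojlim\sM_k$. By (i) and \ref{ST}, applied to all affine
opens in $\frU$, we have $\sM_k=\sD_k\otimes_{\sD_{\frX,\infty}}\sM$. This
gives full faithfulness. By \ref{flat}, termwise kernels and cokernels of
coherent systems are coherent systems. The limit is exact on sections over
affine opens, by \ref{AB} and the vanishing of $\varprojlim^{(1)}$.
\end{proof}

\begin{thm}\label{ABinfty}{\rm (Theorems A and B for $\sD_{\frX,\infty}$)}
Let $\pi:\frX'\to\frX$ be a morphism of admissible blow-ups of $\frX_0$, let
$\frU\subset\frX$ be open, and put $\frW=\pi^{-1}(\frU)$.
\begin{enumerate}
\item One has $\pi_*\sD_{\frX',\infty}=\sD_{\frX,\infty}$, and
$\pi_*:\cC_\frW\to\cC_\frU$ is an equivalence.
\item If $\frU$ is affine, then $\Gamma(\frW,-)$ is an equivalence from
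$\cC_\frW$ to the coadmissible $\sD_{\frX,\infty}(\frU)$-modules, and every
$\sM\in\cC_\frW$ is acyclic.
\end{enumerate}
In particular $R^q\pi_*$ vanishes on coadmissible modules for $q>0$.
\end{thm}

\begin{proof}
The equivalences $\pi^!$ of \ref{invariance} commute with extension of scalars
from level $k+1$ to level $k$. Hence so do their quasi-inverses $\pi_*$, which
therefore identify the coherent systems on $\frW$ and on $\frU$. As $\pi_*$
commutes with projective limits, \ref{systems} gives (i) and the equivalence
in (ii).

Let $\frU$ be affine and $\sM=\varprojlim\sM_k$. For a finite affine covering
of $\frW$, the augmented \v Cech complexes
\[
0\to\sM_k(\frW)\to C^0(\sM_k)\to C^1(\sM_k)\to\cdots
\]
are exact by \ref{AB}. Each term is a projective system with vanishing
$\varprojlim^{(1)}$, by \ref{ST}; for the first one use
$\sM_k(\frW)=(\pi_*\sM_k)(\frU)$. This property passes to quotients, hence to
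the systems of cocycles. So the augmented \v Cech complex of $\sM$ is exact.
The same argument applies to every affine open subset of $\frW$, and Cartan's
criterion shows that $\sM$ is acyclic on these. The \v Cech complex therefore
computes $H^q(\frW,\sM)$, which vanishes for $q>0$.
\end{proof}

\subsection{Coadmissible modules on the Zariski-Riemann space}

\begin{para}
The admissible blow-ups of $\frX_0$ form a directed system. Let
$\lan\frX_0\ran$ be its projective limit, with projections $\spe_\frX$, and
put $\sD_{\lan\frX_0\ran}=\varinjlim_\frX\spe_\frX^{-1}\sD_{\frX,\infty}$. For
an open $\frU\subset\frX$ write $\lan\frU\ran=\spe_\frX^{-1}(\frU)$, and write
$\frU'$ for the preimage of $\frU$ in a blow-up $\frX'$ above $\frX$.

A \emph{compatible family} consists of modules $\sM_{\frX'}\in\cC_{\frU'}$ for
all such $\frX'$, with transitive isomorphisms
$\pi_*\sM_{\frX''}\simeq\sM_{\frX'}$ for the morphisms $\pi:\frX''\to\frX'$. A
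$\sD_{\lan\frX_0\ran}$-module on $\lan\frU\ran$ is \emph{coadmissible} if it
is isomorphic to $\varinjlim\spe_{\frX'}^{-1}\sM_{\frX'}$ for a compatible
family. These modules form a full subcategory $\cC_{\lan\frU\ran}$. A family
given on a cofinal set of blow-ups extends by direct image, so that
$\cC_{\lan\frX\ran}=\cC_{\lan\frX_0\ran}$.
\end{para}

\begin{thm}\label{ABzr}{\rm (Theorems A and B for $\sD_{\lan\frX_0\ran}$)}
Let $\frU\subset\frX$ be open.
\begin{enumerate}
\item The functor $(\spe_\frX)_*:\cC_{\lan\frU\ran}\to\cC_\frU$ is an
equivalence, and $H^q(\lan\frU\ran,\sM)=H^q(\frU,(\spe_\frX)_*\sM)$ for all
$q$ and all $\sM\in\cC_{\lan\frU\ran}$.
\item If $\frU$ is affine, then $\Gamma(\lan\frU\ran,-)$ is an equivalence
from $\cC_{\lan\frU\ran}$ to the coadmissible
$\sD_{\frX,\infty}(\frU)$-modules, and every $\sM\in\cC_{\lan\frU\ran}$ is
acyclic.
\end{enumerate}
\end{thm}

\begin{proof}
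Let $\sM$ come from the family $(\sM_{\frX'})$, and let $\frV\subset\frU$ be
an affine open. Cohomology commutes with directed projective limits of
noetherian sober spaces \cite[0.3.1.19]{FK}, in the sense that
\[
H^q(\lan\frV\ran,\sM)=\varinjlim_{\frX'}H^q(\frV',\sM_{\frX'}).
\]
By \ref{ABinfty} the right side is $\sM_\frX(\frV)$ for $q=0$ and zero for
$q>0$. Thus $(\spe_\frX)_*\sM=\sM_\frX$, and the higher direct images vanish.
The same holds with $\frX'$ in place of $\frX$, so the family is recovered
functorially from $\sM$. Hence $\cC_{\lan\frU\ran}$ is equivalent to the
category of compatible families. The latter is equivalent to $\cC_\frU$,
because all transition functors are equivalences by \ref{ABinfty}\,(i). This
proves (i), and (ii) follows from \ref{ABinfty}\,(ii).
\end{proof}

\subsection{An example}\label{example}

Let $\frX_0$ be the formal completion of an elliptic curve over $\fro$. On a
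chart with derivation $\partial$, formula \eqref{series} shows that
$P\mapsto P(1)$ identifies $\sD_k/\sD_k\partial$ with $\cO_{\frX_0,\Q}$, for
every $k$. The constant system $(\cO_{\frX_0,\Q})_k$ is therefore coherent,
and $\cO_{\frX_0,\Q}$ is coadmissible, as is also shown in \cite[3.3]{HSS}.
However,
\[
H^1(\frX_0,\cO_{\frX_0,\Q})\simeq L\ne0 .
\]
By \ref{ABzr}\,(i), the corresponding module on $\lan\frX_0\ran$ has the same
cohomology. So Theorem B fails in both settings if the affineness hypothesis
is dropped.

\end{document}
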